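# Classification of the harmonic oscillator eigenstates generated by a $\Phi^4$ matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hermitian $\Phi^4$ matrix model with a Kontsevich-type kinetic term is considered at finite $N$. Its partition function is known to give a zero-energy state of the $N$-body harmonic oscillator, from which Virasoro operators produce further eigenstates. We determine all eigenstates generated by these operators and their adjoints. They have an explicit basis, and their nonzero submodules form a single chain of length $\lfloor N/2\rfloor+1$. The Virasoro descendants of level $m$ are linearly independent for $N\ge 2m$. The symmetrically ordered adjoint operators generate instead a truncation of the Ising module with $c=\frac12$, $h=\frac1{16}$. We also find a basis of the $U(N)$-invariant correlation functions, and answer a question of Wulkenhaar in the negative.

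## 1 Introduction

Matrix models with an external field became central to two-dimensional gravity through Kontsevich's proof of the Witten conjecture [1]. Replacing his cubic interaction by a quartic one gives the action $N\,\mathrm{tr}(E\Phi^2+\frac\eta4\Phi^4)$. This is the matrix form of the self-dual Grosse–Wulkenhaar theory on Moyal space [2]. Its $1/N$ expansion has been studied by topological recursion; see [3] for a recent account.

At finite $N$ the model is related to integrable systems. Grosse and Sako [4] showed that the partition function, after a gauge transformation, is a zero-energy state $\Psi$ of the $N$-body harmonic oscillator. The real symmetric model leads to the Calogero–Moser system [5]. Grosse, Kanomata, Sako and Wulkenhaar [6] applied Virasoro operators of Bergshoeff–Vasiliev type [7] to $\Psi$. They expressed the eigenstates $L_{-m}\Psi$ by Bell polynomials in derivatives of the free energy up to order $m+2$. That formula contains the unevaluated free energy and treats one generator at a time. It does not say which eigenstates can be reached, or which are independent.

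In another direction, Borot and Wulkenhaar [8] wrote the partition function as a Pfaffian and proved that it is a BKP tau function. Wulkenhaar [9] found linear relations among the odd moments and asked whether the BKP equations reduce to linear ones.

In this paper we classify the eigenstates generated by $\Psi$.

- Theorem 3.3, the main result, gives for every $N$ a basis of the whole space generated by the Virasoro operators and their adjoints, and lists its submodules. Every state in it is a polynomial in the coordinates and three fixed special functions.
- Proposition 4.1 evaluates the states of [6] without the free energy. Theorem 4.2 proves the independence of all descendants of level $m\le N/2$.
- Theorem 4.3 identifies the states generated by the symmetrically ordered adjoint operators with a truncated Ising module. Its null vectors give two further differential equations for $\Psi$.
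- Theorem 5.1 gives a basis of the invariant correlation functions for every $N$. It yields all $N$-independent linear relations among them and settles the question of [9].

Several ingredients are borrowed. The Pfaffian form of $\Psi$ is in [8]. Proposition 2.4 adapts the Gaussian computation of Di Francesco, Itzykson and Zuber [10]. Pfaffians with unpaired fermions, and the use of their poles to prove independence, come from work on paired quantum Hall states [11, 12]. The fermionic construction of the Ising module is classical [13], and Virasoro actions on Schur $Q$-functions are studied in [14].

## 2 Setup of the model and preparations

In this section we recall the known eigenstates and transfer the problem to a space of algebraic functions.

### 2.1 Eigenstates and Virasoro operators

Let $\Phi$ be an $N\times N$ Hermitian matrix, $E=\mathrm{diag}(E_1,\dots,E_N)$ and $\eta>0$. Put $y_i=\sqrt{N/\eta}\,E_i$ and $Y=\mathrm{diag}(y_i)$. After rescaling $\Phi$, the action is $\mathrm{tr}(Y\Phi^2+\frac14\Phi^4)$. For a symmetric polynomial $P$ in the eigenvalues $x_1,\dots,x_N$ of $\Phi$, define
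$$\Psi[P]=C_N\,e^{-|y|^2/2}\Delta(y)\int d\Phi\;P\,e^{-\mathrm{tr}(Y\Phi^2+\Phi^4/4)},\qquad \Psi=\Psi[1].$$
Here $\Delta(y)=\prod_{i<j}(y_j-y_i)$, and the constant $C_N\neq0$ is fixed in Proposition 2.4. These functions are entire, so it suffices to work with $y_i>0$.

Let $a_i=(y_i+\partial_{y_i})/\sqrt2$, $a_i^\dagger=(y_i-\partial_{y_i})/\sqrt2$ and $\mathcal H=\sum_i\{a_i,a_i^\dagger\}$. For a real parameter $\alpha$ and $n\ge-1$, put
$$L_{-n}=\sum_i\big(\alpha\,(a_i^\dagger)^{n+1}a_i+(1-\alpha)\,a_i(a_i^\dagger)^{n+1}\big),$$
and let $L_{-n}^\dagger$ be the formal adjoint.

**Theorem 2.1** ([4, 6]). *$\mathcal H\Psi=0$, and $\Psi_m=L_{-m}\Psi$ satisfies $\mathcal H\Psi_m=2m\Psi_m$.*

Let $\mathcal A_N$ be the Weyl algebra generated by the $a_i,a_i^\dagger$, and $\mathcal A_N^{S}$ its permutation-invariant subalgebra. The space to be determined is
$$\mathcal M_N=\mathcal A_N^S\,\Psi .$$

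**Lemma 2.2.** *For every $\alpha$, the operators $L_{-n},L_{-n}^\dagger$ $(n\ge-1)$ generate $\mathcal A_N^S$.*

*Proof.* The one-body operators $\sum_i d_i$, $d\in\mathcal A_1$, generate $\mathcal A_N^S$. This follows by induction on the number of particles on which a symmetrized monomial acts. Since $d\mapsto\sum_id_i$ preserves commutators, it suffices to show that for $N=1$ our operators generate $\mathcal A_1$ as a Lie algebra.

They include $a$ and $a^\dagger$, and commutators with these give all powers of $a^\dagger$ and of $a$. Applying $\mathrm{ad}(a^2)$ $k$ times to $(a^\dagger)^n$ gives a nonzero multiple of $(a^\dagger)^{n-k}a^k$ plus terms of lower degree. Induction on the degree finishes the proof. ∎

### 2.2 A Gaussian transform

Let $R_N=\prod_iz_i^{-1/2}\cdot\mathbb C[z_i^{\pm1},(z_i+z_j)^{-1}]$. Its elements are holomorphic for $\mathrm{Re}\,z_i>0$ and grow polynomially in the imaginary directions. Define
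$$(\tau F)(y)=\pi^{-N/2}e^{-|y|^2/2}\int_{\mathbb R^N}F(y+\mathrm it)\,e^{-|t|^2}dt .$$

**Lemma 2.3.** *The map $\tau$ is injective on $R_N\oplus\mathbb C[z]$, and*
$$a_i\,\tau F=\tfrac1{\sqrt2}\,\tau(\partial_{z_i}F),\qquad a_i^\dagger\,\tau F=\sqrt2\,\tau(z_iF).\tag{2.1}$$

*Proof.* The first identity is differentiation under the integral. Integration by parts in $t_i$ gives $\tau(\partial_{z_i}F)=2y_i\tau F-2\tau(z_iF)$, which implies the second.

If $\tau F=0$, then (2.1) gives $\tau(qF)=0$ for every polynomial $q$. So all moments of $F(y+\mathrm it)e^{-|t|^2}$ vanish. Its Fourier transform is entire, and hence $F=0$. ∎

From now on $\mathcal A_N$ acts on $R_N$ by $a_i=\partial_{z_i}/\sqrt2$ and $a_i^\dagger=\sqrt2z_i$. A homogeneous function of degree $d$ has energy $2d+N$.

For antisymmetric functions $F,G$ of $p$ and $q$ variables, put
$$F\wedge G=\sum_{|A|=p}\mathrm{sgn}(A,A^c)\,F(z_A)\,G(z_{A^c}),\qquad A\subset\{1,\dots,p+q\}.$$
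This product is associative and graded commutative. One-body operators act on it as derivations, and $\tau(F\wedge G)=\tau F\wedge\tau G$. We introduce
$$f_n=\frac{\Gamma(n+\frac12)}{\sqrt\pi}\,z^{-n-1/2}\quad(n\in\mathbb Z),\qquad K=\frac1{\sqrt{z_1z_2}}\,\frac{z_2-z_1}{z_2+z_1},$$
$$w_N=\prod_iz_i^{-1/2}\prod_{i<j}\frac{z_j-z_i}{z_j+z_i},\qquad s_N=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j},$$
with $w_N=0$ for $N<0$. Schur's Pfaffian identity reads
$$\sum_{N\ge0}s_N=(1+s_1)\wedge e^{s_2},\qquad \Omega:=\sum_{N\ge0}w_N=(1+f_0)\wedge e^{K},\tag{2.2}$$
where $s_1$ is the constant function $1$ of one variable.

By the contour integral for the parabolic cylinder function $D_\nu$ [15, §12.5],
$$\varphi_n:=\tau f_n=\pi^{-1/2}\,2^{n/2+1/4}\,\Gamma(n+\tfrac12)\,D_{-n-1/2}(\sqrt2y).$$
We also put $\kappa=\tau K$.

For a partition $\lambda$ of length $\ell(\lambda)$, write $f_\lambda=f_{\lambda_1}\wedge f_{\lambda_2}\wedge\cdots$ and $p_\lambda=\prod_ip_{\lambda_i}$, where $p_k=\mathrm{tr}\,\Phi^k$. For a strict partition $\nu$ of length $\ell\le N$, Schur's polynomial is
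$$P_\nu=\sum_{g\in\mathfrak S_N/\mathfrak S_{N-\ell}}g\Big(x_1^{\nu_1}\cdots x_\ell^{\nu_\ell}\prod_{i\le\ell,\;i<j}\frac{x_i+x_j}{x_i-x_j}\Big),\tag{2.3}$$
and $P_\nu=0$ for $\ell>N$. In infinitely many variables the $P_\nu$ form a basis of $\mathbb C[p_1,p_3,\dots]$ [16, III.2, III.8]. So the products $p_{2\mu}P_\nu$ form a basis of all symmetric functions.

**Proposition 2.4.** *For a suitable $C_N\ne0$,*
$$\Psi[P_{2\lambda}]=\tau\big(f_\lambda\wedge w_{N-\ell(\lambda)}\big),\qquad\text{and in particular}\quad\Psi=\tau w_N .$$
*If $\nu$ has an odd part, then $\Psi[P_\nu]=0$. Moreover $\Psi[p_{2k}P]=U_k\Psi[P]$, where $U_k=\sum_i(-\sqrt2a_i)^k$.*

*Proof.* For a rational function $G$ whose denominator divides $\prod_{i<j}(x_i+x_j)$, put
$$I(G)(z)=\frac{\pi^{-N/2}}{N!}\int_{\mathbb R^N}G(x)\det\big(e^{-z_ix_j^2}\big)\,dx .$$
For $\mathrm{Re}\,z_i\ge\epsilon>0$, the Harish-Chandra–Itzykson–Zuber formula bounds the determinant by a constant times $|\Delta(z)\Delta(x^2)|e^{-\epsilon|x|^2}$. Thus the integral converges absolutely, and the exchanges of integrals below are justified.

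Diagonalize $\Phi$ and use the same formula. Since $\Delta(x)^2/\Delta(x^2)=\pm s_N$ and $e^{-x^4/4}=\pi^{-1/2}\int e^{-t^2-\mathrm itx^2}dt$, we get $\Psi[P]=\tau I(Ps_N)$ for a suitable $C_N$. Differentiating the determinant gives the statement about $U_k$.

Laplace expansion of the determinant gives $I(G\wedge G')=I(G)\wedge I(G')$. In one variable, $I(x^{2n})=f_n$ and $I(x^{2n+1})=0$. In two variables, average over $x_2\to-x_2$ and use polar coordinates. With $A_\pm=(z_1\pm z_2)/2$,
$$I(s_2)=-\frac1{2\pi}\int_0^{2\pi}\frac{A_-\,d\theta}{A_+^2-A_-^2\cos^22\theta}=K .$$
Hence $I(s_N)=w_N$ by (2.2). Finally, (2.3) says that $P_\nu s_N=x^{\nu_1}\wedge\dots\wedge x^{\nu_\ell}\wedge s_{N-\ell}$, and we apply $I$. ∎

## 3 Classification of the eigenstates

By Section 2, $\tau$ identifies $\mathcal A_N^Sw_N$ with $\mathcal M_N$. We describe this module through the poles of its elements.

### 3.1 One-body and two-body states

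Let $V$ be the span of the $f_n$. We have
$$-\partial_zf_n=f_{n+1},\qquad zf_n=(n-\tfrac12)f_{n-1}.\tag{3.1}$$
The $f_n$ have distinct energies $-2n$, so $V$ is a simple $\mathcal A_1$-module.

We will use that outer tensor products of simple modules over complex Weyl algebras are simple. This follows from Dixmier's form of Schur's lemma and the Jacobson density theorem.

Put $\sigma=z_1+z_2$ and $\delta=z_1-z_2$. Direct calculation gives
$$\sigma K=\tfrac12f_{-1}\wedge f_0,\qquad(\partial_1-\partial_2)K=-(f_0\otimes f_1+f_1\otimes f_0).\tag{3.2}$$
For $j,k\ge0$ define
$$K_{j,k}=\delta^j(\partial_1+\partial_2)^kK .$$
This function has energy $2(j-k)$. It is antisymmetric for even $j$ and symmetric for odd $j$.

**Lemma 3.1.** *The module $B=\mathcal A_2K$ is the direct sum of $V\otimes V$ and the span of the $K_{j,k}$. The polar part of $K_{j,k}$ along $\sigma=0$ is a nonzero multiple of $\delta^j\sigma^{-k-1}$. The quotient $\bar B=B/(V\otimes V)$ is simple.*

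*Proof.* The module $V\otimes V$ is simple and contains $\sigma K\neq0$, so it lies in $B$. The monomials $\delta^j(\partial_1+\partial_2)^k\sigma^a(\partial_1-\partial_2)^b$ span $\mathcal A_2$. By (3.2), the $K_{j,k}$ therefore span $\bar B$.

Near a point with $\sigma=0$ and $\delta\ne0$,
$$K=\frac{-2\delta}{\sigma\sqrt{\sigma^2-\delta^2}}=\pm\frac{2\mathrm i}\sigma+\text{regular}.$$
Since $\partial_1+\partial_2=2\partial_\sigma$, this gives the polar parts, and hence the directness of the sum. On $\bar B$ the operators $\sigma$ and $\partial_\delta$ lower $k$ and $j$. So every nonzero submodule contains the class of $K$. ∎

### 3.2 $N$-body states

A *matching* $\Pi$ is a set of disjoint pairs in $\{1,\dots,N\}$. For a pair $e=\{i<j\}$, put $\sigma_e=z_i+z_j$ and $\delta_e=z_i-z_j$.

Consider a generic point of the subspace where $\sigma_e=0$ for all $e\in\Pi$. No $z_i$ and no other $\sigma_e$ vanishes there. After fixing branches of the square roots, each $F\in R_N$ has a Laurent expansion in these $\sigma_e$. Let $\mathrm{Pol}_\Pi F$ be the part of negative degree in every one of them, with $\mathrm{Pol}_\emptyset F=F$. If $\mathrm{Pol}_\Pi F\ne0$, then the following hold.

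(a) $\mathrm{Pol}_\Pi(qF)\neq0$ for any polynomial $q$ that does not vanish identically on the subspace. Indeed, $q$ is invertible near a generic point.

(b) $\mathrm{Pol}_{\Pi'}F\ne0$ for $\Pi'\subset\Pi$. Indeed, $\mathrm{Pol}_\Pi F$ is obtained by expanding $\mathrm{Pol}_{\Pi'}F$ further.

Let $B_\Pi\subset R_N$ be spanned by products with one factor from $B$ for each pair of $\Pi$ and one factor from $V$ for each unmatched variable. It is an $\mathcal A_N$-module, and $B_{\Pi'}\subset B_\Pi$ for $\Pi'\subset\Pi$. The map $\mathrm{Pol}_\Pi$ vanishes on $B_{\Pi'}$ unless $\Pi\subset\Pi'$. By Lemma 3.1, its kernel on $B_\Pi$ is $\sum_{e\in\Pi}B_{\Pi\setminus e}$. The quotient by this kernel is the simple module
$$\bar B^{\otimes|\Pi|}\otimes V^{\otimes(N-2|\Pi|)}.\tag{3.3}$$

**Lemma 3.2.** *If $F\in\sum_{\Pi'}B_{\Pi'}$ and $\mathrm{Pol}_\Pi F\neq0$, then $\mathcal A_NF\supset B_\Pi$.*

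*Proof.* We use induction on $|\Pi|$. By (b) and the induction hypothesis, $\mathcal A_NF$ contains $B_{\Pi\setminus e}$ for every $e\in\Pi$. For $\Pi=\emptyset$ this statement is vacuous.

Any element of $B$ is sent into $V\otimes V$ by a high power of $\sigma$. Thus $qF\in B_\Pi$ for $q=\prod_{e\notin\Pi}\sigma_e^L$ with $L$ large. By (a), the class of $qF$ in (3.3) is nonzero, so it generates that module. ∎

Now consider the antisymmetric functions
$$K_{j_1,k_1}\wedge\dots\wedge K_{j_r,k_r}\wedge f_{n_1}\wedge\dots\wedge f_{n_{N-2r}},\qquad 0\le r\le\lfloor N/2\rfloor.\tag{3.4}$$
Here $\{(j_s,k_s)\}$ is a multiset with $j_s\ge0$ even and $k_s\ge0$, and $n_1>\dots>n_{N-2r}$ are integers. Let $\mathcal N_r$ be the span of those with at most $r$ two-body factors, and put $\mathcal N_{-1}=0$.

**Theorem 3.3.** *Let $N\ge1$.*

1. *The images under $\tau$ of the functions (3.4) form a basis of $\mathcal M_N$. They are eigenstates of $\mathcal H$ with energy $2\sum_s(j_s-k_s)-2\sum_bn_b$.*
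2. *The nonzero $\mathcal A_N^S$-submodules of $\mathcal M_N$ are exactly*
$$\tau\mathcal N_0\subsetneq\tau\mathcal N_1\subsetneq\dots\subsetneq\tau\mathcal N_{\lfloor N/2\rfloor}=\mathcal M_N .$$

*Proof.* Let $\Pi_r=\{\{1,2\},\dots,\{2r-1,2r\}\}$. The map $\mathrm{Pol}_{\Pi_r}$ kills $\mathcal N_{r-1}$. It sends (3.4) to a nonzero multiple of
$$\Big(\sum_{g\in\mathfrak S_r}\prod_{s=1}^r\delta_s^{\,j_{g(s)}}\sigma_s^{-k_{g(s)}-1}\Big)\det\big(f_{n_b}(z_{2r+c})\big)_{b,c},$$
where $\sigma_s,\delta_s$ belong to the $s$-th pair. These expressions are linearly independent. Hence so are the functions (3.4), and $\mathrm{Pol}_{\Pi_r}F\neq0$ for every $F\in\mathcal N_r\setminus\mathcal N_{r-1}$.

One-body operators preserve $V$ and the antisymmetric part of $B$. The latter is spanned by $V\wedge V$ and the $K_{j,k}$ with even $j$. Since these operators are derivations and generate $\mathcal A_N^S$, each $\mathcal N_r$ is a submodule.

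Let $F\in\mathcal N_r\setminus\mathcal N_{r-1}$. By antisymmetry, $\mathrm{Pol}_\Pi F\ne0$ for every matching with $r$ pairs. Lemma 3.2 gives
$$\mathcal A_NF\supset\sum_{|\Pi|=r}B_\Pi\supset\mathcal N_r .$$
If $G=dF$ with $G\in\mathcal N_r$ and $d\in\mathcal A_N$, we may average $d$ over permutations, because $F$ and $G$ are both antisymmetric. Thus $\mathcal A_N^SF=\mathcal N_r$. So the $\mathcal N_r$ are the only nonzero submodules of $\mathcal N_{\lfloor N/2\rfloor}$.

By (2.2), $w_N$ is a nonzero multiple of a function (3.4) with $r=\lfloor N/2\rfloor$. It therefore generates $\mathcal N_{\lfloor N/2\rfloor}$. Applying $\tau$ proves both statements. ∎

The smallest submodule $\tau\mathcal N_0$ is spanned by the Slater determinants of the $\varphi_n$.

**Corollary 3.4.** *The energies occurring in $\mathcal M_N$ are all the even integers, each with infinite multiplicity if $N\ge2$. Every element of $\mathcal M_N$ is a polynomial in $y_i$, $\varphi_0(y_i)$, $\varphi_1(y_i)$ and $\kappa(y_i,y_j)$. No nonzero eigenstate in $\mathcal M_N$ is square integrable.*

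*Proof.* The first claim is read off from Theorem 3.3. Applying $\tau$ to (3.1) and (3.2) gives
$$\varphi_{n+1}=(2n-1)\varphi_{n-1}-2y\varphi_n,\qquad\varphi_n'=-\varphi_{n+1}-y\varphi_n,$$
$$(y_1+y_2-\partial_{y_1}-\partial_{y_2})\kappa=\varphi_{-1}\wedge\varphi_0,$$
$$(y_1-y_2+\partial_{y_1}-\partial_{y_2})\kappa=-(\varphi_0\otimes\varphi_1+\varphi_1\otimes\varphi_0).$$
So the ring in the second claim is closed under differentiation. It contains $\Psi$ by (2.2), and hence contains $\mathcal M_N$.

A square-integrable eigenstate is a finite combination of products of Hermite functions. It is therefore $\tau$ of a polynomial, which Lemma 2.3 excludes. ∎

## 4 Virasoro descendants

In this section we study separately the states generated by the $L_{-n}$ and by the $L_{-n}^\dagger$ with $n\ge1$.

### 4.1 Formula for the states of positive energy

On $R_N$ we have $L_{-m}=2^{m/2}X_m$, where
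$$X_m=v_m+(1-\alpha)(m+1)\sum_iz_i^m,\qquad v_m=\sum_iz_i^{m+1}\partial_{z_i}.$$
Put
$$g_m(a,b)=\frac{2ab\,(a^m-b^m)}{a^2-b^2},\qquad\theta_m=(1-\alpha)(m+1)-\tfrac12 .$$
Logarithmic differentiation of $w_N$ gives
$$X_mw_N=c_mw_N,\qquad c_m=\sum_{i<j}g_m(z_i,z_j)+\theta_m\sum_iz_i^m.\tag{4.1}$$
Applying the derivation $X_m$ to (2.2), we obtain the following.

**Proposition 4.1.** *Let $m\ge0$, and let $\epsilon_N\in\{0,1\}$ be the parity of $N$. Then*
$$\Psi_m=2^{m/2}\tau(c_mw_N)=2^{m/2}\Big(\tau(c_mK)\wedge\tau w_{N-2}+\epsilon_N\theta_m\,\tau(z^{m-1/2})\wedge\tau w_{N-1}\Big).$$
*In $c_mK$ the function $c_m$ is taken in two variables, and $\sum_n\tau w_n=(1+\varphi_0)\wedge e^\kappa$.*

Only one- and two-dimensional integrals occur here, for any $N$ and $m$. We next turn to iterated descendants.

**Theorem 4.2.** *For every $\alpha$ and every $N\ge2m$, the states $L_{-\lambda_1}\cdots L_{-\lambda_\ell}\Psi$, with $\lambda$ a partition of $m$, are linearly independent.*

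*Proof.* Put $F_\lambda=w_N^{-1}X_{\lambda_1}\cdots X_{\lambda_\ell}w_N$. We have $X_n(Fw_N)=(v_nF+c_nF)w_N$. So $F_\lambda$ is a sum of products of at most $\ell$ factors. Each factor is a positive power of one $z_i$, or has the form $z_iz_j\cdot(\text{polynomial in }z_i,z_j)/(z_i+z_j)^k$.

Each product thus vanishes when any one of its variables is set to zero. By inclusion–exclusion, the sum of the products involving exactly a given set of variables is determined linearly by $F_\lambda$. No product involves more than $2\ell$ variables. Those with exactly $2\ell$ variables are the products $\prod_sg_{\lambda_s}$ on disjoint pairs.

Suppose $\sum_\lambda\gamma_\lambda F_\lambda=0$, and let $\ell$ be the largest length with some $\gamma_\lambda\neq0$. Since $2\ell\le N$, we may extract the part involving exactly $z_1,\dots,z_{2\ell}$.

Choose distinct positive numbers $b_1,\dots,b_m\ne1$. Let $\rho$ be the measure with mass $1$ at $1$ and mass $t_k$ at $b_k$. Integrating the extracted part against $\rho^{\otimes2\ell}$ gives
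$$\sum_{\ell(\lambda)=\ell}\gamma_\lambda\prod_sG_{\lambda_s}(t)=0,\qquad G_n(t)=\iint g_n\,d\rho\,d\rho .$$
At $t=0$ we have
$$\frac{\partial G_n}{\partial t_k}=\frac{4b_k\,(b_k^n-1)}{b_k^2-1}.$$
The determinant of $(b_k^n-1)_{n,k=1}^m$ is the Vandermonde determinant of $1,b_1,\dots,b_m$, which is nonzero. So $G_1,\dots,G_m$ are algebraically independent, a contradiction. ∎

Some condition on $N$ is necessary. The function $F_\lambda\prod_{i<j}(z_i+z_j)^m$ is a polynomial of degree $m+mN(N-1)/2$. For fixed $N$ the dimension therefore grows only polynomially in $m$.

### 4.2 States of negative energy and the Ising module

Put $T_n=(-1)^{n+1}2^{n/2}L_{-n}^\dagger$ for $n\ge1$. By (3.1),
$$T_nf_k=\big(k-\tfrac12+\alpha(n+1)\big)f_{k+n},\qquad U_nf_k=f_{k+n}.$$
Consequently
$$[T_m,T_n]=(n-m)T_{m+n},\qquad[T_n,U_k]=kU_{n+k}.\tag{4.2}$$
We identify $T_n$ with the generator $\mathsf L_{-n}$ of the Virasoro algebra, and speak of polynomials in the $T_n$ modulo (4.2). The operator $T_n$ has degree $n$.

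**Theorem 4.3.** *Let $\alpha=\frac12$.*

1. *For every $N$, the span of the states $T_{n_1}\cdots T_{n_k}\Psi$ with $\sum_in_i=m$ has the basis $\Psi[P_{2\lambda}]$. Here $\lambda$ runs over the strict partitions of $m$ with at most $N$ parts.*
2. *A polynomial in the $T_n$ of degree $m<(N+1)(N+2)/2$ annihilates $\Psi$ if and only if it annihilates the highest weight vector of the irreducible Virasoro module with $c=\frac12$, $h=\frac1{16}$.*
3. *For every $N$,*
$$(4T_1^2-3T_2)\Psi=0,\qquad(9T_4+24T_3T_1-16T_2^2)\Psi=0.\tag{4.3}$$
*These two operators generate the left ideal of polynomials in the $T_n$ that annihilate $\Psi$ for all $N$.*

*Proof.* Since $\Gamma(\frac12+k)\Gamma(\frac12-k)=(-1)^k\pi$, we have for $0<z_1<z_2$
$$K=f_0\otimes f_0+2\sum_{k\ge1}f_{-k}\otimes f_k .$$
Apply $T_nf_k=(k+\frac n2)f_{k+n}$ term by term. The terms $f_{n-k}\otimes f_k$ with $k>n$ cancel, leaving
$$T_nK=\tfrac n2f_n\wedge f_0+\omega_n,\qquad\omega_n=\sum_{a>b\ge1,\;a+b=n}(a-b)f_a\wedge f_b .$$
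With (2.2) this gives $T_n\Omega=(\frac n2f_n+\omega_n)\wedge\Omega$.

Let $\mathfrak F$ be the exterior algebra on $f_1,f_2,\dots$. For $F\in\mathfrak F$ we obtain $T_n(F\wedge\Omega)=(\mathsf L_{-n}F)\wedge\Omega$, where
$$\mathsf L_{-n}F=\sum_{k\ge1}\big(k+\tfrac n2\big)f_{k+n}\wedge\frac{\partial F}{\partial f_k}+\tfrac n2F\wedge f_n+\omega_n\wedge F.\tag{4.4}$$

For $k\ge1$ put $\psi_{-k}=\sqrt2f_k\wedge$ and $\psi_k=2^{-1/2}\partial/\partial f_k$. Let $\psi_0$ be $2^{-1/2}$ times the parity operator. Then $\{\psi_k,\psi_l\}=\delta_{k+l,0}$, and (4.4) gives the negative modes of
$$\mathsf L_n=\tfrac12\sum_{k\in\mathbb Z}k:\!\psi_{-k}\psi_{k+n}\!:+\tfrac1{16}\delta_{n,0}.$$
These operators define a unitary Virasoro representation with $c=\frac12$ [13, Lecture 3].

Unitary highest weight modules with $c=\frac12$ have $h\in\{0,\frac1{16},\frac12\}$ [17]. The weights of $\mathfrak F$ lie in $\frac1{16}+\mathbb Z_{\ge0}$, and the lowest one is simple. So $\mathfrak F$ is irreducible, and the $\mathsf L_{-n}$ generate it from $1$.

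The $N$-body component of $f_\lambda\wedge\Omega$ is $f_\lambda\wedge w_{N-\ell(\lambda)}$. It vanishes for $\ell(\lambda)>N$. For $\ell(\lambda)\le N$ these components are nonzero multiples of distinct functions (3.4). Together with Proposition 2.4, this proves part 1. A strict partition with more than $N$ parts has size at least $(N+1)(N+2)/2$, which proves part 2.

From (4.4) we compute
$$\mathsf L_{-1}^21=\tfrac34f_2,\qquad\mathsf L_{-2}1=f_2,\qquad\mathsf L_{-2}^21=3f_4,$$
$$\mathsf L_{-3}\mathsf L_{-1}1=\tfrac54f_4-\tfrac34f_3\wedge f_1,\qquad\mathsf L_{-4}1=2f_4+2f_3\wedge f_1 .$$
This gives (4.3). Call the two operators $\chi_2$ and $\chi_4$.

The maximal proper submodule of the Verma module with $c=\frac12$, $h=\frac1{16}$ is generated by singular vectors at levels $2$ and $4$ [18]. Its dimensions at these levels are $2-1=1$ and $5-2=3$. The elements $T_1^2\chi_2$, $T_2\chi_2$ and $\chi_4$ are independent, as the coefficients of $T_1^4$ and $T_2T_1^2$ in the ordered basis show. Hence $\chi_2$ and $\chi_4$ generate the submodule. ∎

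## 5 Invariant correlation functions

### 5.1 Formula for a basis

We now locate the functions $\Psi[P]$ inside $\mathcal M_N$. They vanish when $P$ is homogeneous of odd degree.

**Theorem 5.1.** *If $P$ is homogeneous of degree $2m$, then $\Psi[P]$ lies in $\mathcal M_N$ and has energy $-2m$. For every $N$, the space of these correlation functions has the basis*
$$\Psi[p_{2\mu}P_{2\lambda}],\qquad\lambda\text{ strict},\quad|\lambda|+|\mu|=m,\quad\ell(\lambda)+2\ell(\mu)\le N.\tag{5.1}$$

*Proof.* By Proposition 2.4, the space is spanned by the images under $\tau$ of the functions
$$U_{\mu_1}\cdots U_{\mu_s}\big(f_\lambda\wedge w_{N-\ell(\lambda)}\big),\qquad|\lambda|+|\mu|=m,\quad s=\ell(\mu).\tag{5.2}$$
This gives the first claim. For $\ell(\lambda)+2s\le N$, put
$$e_{\lambda,\mu}=K_{0,\mu_1}\wedge\dots\wedge K_{0,\mu_s}\wedge f_\lambda\wedge w_{N-\ell(\lambda)-2s}.$$
Up to nonzero factors, these are exactly the functions (3.4) with all $j_s=0$ and all $n_b\ge0$. In particular they are independent.

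Let $V_+$ be the span of the $f_n$ with $n\ge0$. By (3.2),
$$U_kK_{0,l}-2(-\tfrac12)^kK_{0,k+l}\in V_+\wedge V_+ .$$
So the span of the $e_{\lambda,\mu}$ is stable under the $U_k$ and contains all functions (5.2).

Each $U_k$ raises the length of $\mu$ by at most one, and does so only by turning a factor $K_{0,0}$ into $K_{0,k}$. For $\ell(\lambda)+2\ell(\mu)\le N$, the function (5.2) is therefore a nonzero multiple of $e_{\lambda,\mu}$ plus terms with shorter $\mu$. This triangularity proves that (5.1) is a basis. ∎

For $N\ge2m$ the last condition in (5.1) holds automatically. This shows that the Ising relations are special to the symmetric ordering.

**Corollary 5.2.** *If $\alpha\ne\frac12$ and $N\ge2m$, the states $T_{\lambda_1}\cdots T_{\lambda_\ell}\Psi$, with $\lambda$ a partition of $m$, are linearly independent.*

*Proof.* Write $T_n=T_n|_{\alpha=1/2}+(\alpha-\frac12)(n+1)U_n$, and move all $U_k$ to the left by (4.2). By Theorem 4.3, the state is a nonzero multiple of $\Psi[p_{2\lambda}]$ plus a combination of basis elements (5.1) with $\ell(\mu)<\ell(\lambda)$. The claim follows by triangularity. ∎

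### 5.2 Linear relations and the BKP hierarchy

Proposition 2.4 and Theorem 5.1 also give all linear relations that do not depend on $N$.

**Corollary 5.3.** *For a symmetric function $P$, we have $\Psi[P]=0$ for arbitrarily large $N$ if and only if $P$ is a combination of products $p_{2\mu}P_\nu$ in which $\nu$ has an odd part.*

For example, $P_{(3,1)}=\frac13(p_1^4-p_3p_1)$ gives $\langle(\mathrm{tr}\,\Phi)^4\rangle=\langle\mathrm{tr}\,\Phi^3\,\mathrm{tr}\,\Phi\rangle$, the first relation found in [9].

The question at the end of [9] concerns the odd moments for even potentials. It asks whether the BKP equations, together with the linear relations proved there, are equivalent to a certain larger system of linear relations. The reduction to linear relations was checked there up to order $10$.

**Corollary 5.4.** *No $N$-independent system of linear relations among the odd moments is equivalent to the BKP equations together with the linear relations of [9].*

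*Proof.* A set of normalized odd moments is a linear functional on $\mathbb C[p_1,p_3,\dots]$ with $\langle1\rangle=1$. By the Cauchy identity, its generating function is
$$\Big\langle\exp\sum_{k\text{ odd}}t_kp_k\Big\rangle=\sum_\nu\langle P_\nu\rangle\,Q_\nu,$$
where $Q_\nu=2^{\ell(\nu)}P_\nu$ is evaluated at the power sums $kt_k/2$. For a BKP tau function with constant term $1$, every coefficient is, up to normalization, a Pfaffian of the coefficients with one or two parts [19].

Suppose an equivalent linear system existed. By [8, 9], the quartic model would satisfy it for every even $N$. By Corollary 5.3, all its equations would then follow from $\langle P_\nu\rangle=0$ for the $\nu$ having an odd part.

Consider the functional with $\langle1\rangle=\langle P_{(6,4,2)}\rangle=1$ and all other $\langle P_\nu\rangle=0$. It satisfies these equations. Its coefficients with one or two parts vanish while $\langle P_{(6,4,2)}\rangle\neq0$, so it violates the BKP equations. This is a contradiction. ∎

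The counterexample has order $12$, in agreement with the checks in [9].

## 6 Summary

The partition function of the Hermitian $\Phi^4$ matrix model is the Gaussian transform of the algebraic function $w_N$. In Section 3 we used the poles of $w_N$ to find a basis and all submodules of the space of oscillator eigenstates that it generates. In Section 4 we evaluated the states of [6] without the free energy, proved the independence of the descendants of level $m\le N/2$, and found the Ising module among the states of negative energy. In Section 5 we determined a basis of the invariant correlation functions and their $N$-independent linear relations.

Two problems are left open. We have not computed the dimension of the span of the descendants in Theorem 4.2 and Corollary 5.2 when $N<2m$. The argument also uses the determinantal form of the unitary group integral, so it does not cover the real symmetric model [5].

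## Appendix A Notations

- $\Psi[P]$: gauge-transformed, non-normalized expectation value of $P$; $\Psi=\Psi[1]$.
- $\mathcal A_N^S$: symmetric polynomials in the $a_i,a_i^\dagger$; $\mathcal M_N=\mathcal A_N^S\Psi$.
- $\tau$: Gaussian transform; $\varphi_n=\tau f_n$, $\kappa=\tau K$, $\Psi=\tau w_N$.
- $K_{j,k}=(z_1-z_2)^j(\partial_1+\partial_2)^kK$.
- $X_n=2^{-n/2}L_{-n}$, $\;T_n=(-1)^{n+1}2^{n/2}L_{-n}^\dagger$, $\;U_n=\sum_i(-\sqrt2a_i)^n$.
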